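# Parametrically Controlled AdS Vacua from Nearly Kähler Compactifications of Heterotic M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct supersymmetric AdS$_4$ vacua of heterotic M-theory whose $E_8$ boundary is a nearly Kähler coset, $SU(3)/U(1)^2$ or $Sp(2)/SU(2)\times U(1)$, carrying a sum of line bundles. The eleventh dimension closes off smoothly instead of ending on a second boundary. We prove that an invariant solution of this kind exists precisely when the flux vectors of the bundle satisfy $|k_1|=|k_2|<|k_3|$, and that it is then unique. The back-reaction of the gauge fields is treated exactly within the two-derivative theory, and no gaugino condensate is needed. The volume of the coset and the inverse gauge coupling both grow at least as $|k_3|^4$, which is unbounded. On each coset we give an infinite sequence of such vacua with $SU(5)$ gauge symmetry and three net families. Large volume and weak gauge coupling, which compete in the ten-dimensional treatment of these cosets, are thus obtained together and parametrically.

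## 1 Introduction

The torsion of a half-flat manifold generates a superpotential for the heterotic string [1] and is therefore a natural tool for moduli stabilisation. The nearly Kähler cosets are the most accessible examples, because their gauge bundles can be written down explicitly [2].

Klaput, Lukas, Matti and Svanes [3] computed the order $\alpha'$ back-reaction of line bundle sums on these spaces. They showed that it fixes the volume, and that a gaugino condensate then fixes the dilaton in a supersymmetric AdS vacuum. They also stressed that this vacuum is only marginally under control. Indeed, their F-term equations give the volume modulus as $v=3kxe^{-x}$, where $x$ is the rescaled dilaton and $k$ is the prefactor of the condensate. Hence $v\le 3k/e$ for every bundle, and $v$ falls exponentially towards weak coupling. On $Sp(2)/SU(2)\times U(1)$ they found no weakly coupled vacuum.

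Related work has not removed this difficulty. Ten-dimensional AdS backgrounds with fermion condensates were studied in Refs. [4, 5]. In the explicit nearly Kähler solutions the Bianchi identity ties the radius to the string length. Refs. [6, 7] analyse four-dimensional supergravities for more general half-flat manifolds. In particular, Lukas, Lalak and Svanes [7] find non-supersymmetric AdS minima at large volume and weak coupling for suitable parameters, with examples based on model prepotentials and charges. They also show that these theories have no perturbative supersymmetric vacuum at finite coupling. For Calabi-Yau manifolds with NS flux, a recent study finds superpotentials which are again only marginally small enough [8].

This leaves two questions. Do the nearly Kähler cosets, with explicit bundles, lead to supersymmetric vacua in which the volume and the inverse gauge coupling are both arbitrarily large? Can this be arranged with three families?

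We will show that both can be achieved in the eleven-dimensional theory of Hořava and Witten [9]. Gauge flux integers of order $\sqrt N$ source a four-form flux of order $N$, which suggests looking for solutions in which all seven internal directions have size $N^{1/3}$. We take the internal space $Y$ to be a three-ball bundle over $\mathbb{CP}^2$ or $S^4$, whose only boundary is the coset $X$. A line bundle sum on $X$ is specified by three vectors with $k_1+k_2+k_3=0$, and our main result is the following.

> The two-derivative equations and boundary conditions of heterotic M-theory have a smooth, invariant, supersymmetric solution on AdS$_4\times Y$ if and only if
> $$|k_1|=|k_2|<|k_3|\,. \tag{1.1}$$
> The solution is unique. Its boundary is nearly Kähler, with a radius $a$ which satisfies
> $$a^6\ \ge\ \frac{\pi^2}{10}\,|k_3|^4\,\ell^6\,, \tag{1.2}$$
> where $\ell$ is the eleven-dimensional Planck length.

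Here "invariant" means that the fields and the Killing spinor respect the $SU(3)$ or $Sp(2)$ symmetry. These vacua have a single $E_8$ and are intrinsically eleven-dimensional. The coupling which becomes weak is the four-dimensional gauge coupling.

The closest earlier work on the bulk geometry is by Lukas and Saffin [10]. They derived the local conditions for AdS$_4$ solutions with $SU(3)$ structure, of which our flow equations are a special case. They also integrated the nearly Kähler case numerically and found singular endpoints. Their attempt to remove these with two boundaries without gauge flux did not succeed. The manifolds $Y$ are familiar from the $G_2$ metrics of Ref. [11], and the use of large Abelian charges to suppress the $\mathrm{tr}\,R\wedge R$ term is known from Ref. [12]. To our knowledge, the global solutions, their classification and the resulting vacua are new.

Section 2 collects the field equations, the geometry and the bundles. Section 3 derives the result above. Section 4 discusses the moduli, the three-family examples and the size of corrections, and Section 5 concludes. The spinor algebra and the estimates for the flow equations are given in two appendices.

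## 2 Heterotic M-theory and coset spaces

### 2.1 Supergravity with an $E_8$ boundary

M-theory can be defined on manifolds with any number of boundary components, each supporting an $E_8$ gauge multiplet [9, 13]. We use the formulation of Moss [14], with his four-form rescaled by $\sqrt2$. Apart from the Chern-Simons term, the bosonic two-derivative action is
$$S=\frac1{(2\pi)^8\ell^9}\left[\int\Big(R*1-\frac12G\wedge*G\Big)+\oint\Big(2K-\frac{\pi\ell^3}{2}\,\mathrm{tr}\,F_{AB}F^{AB}\Big)\right]. \tag{2.1}$$
The field strength $F$ is Hermitian, and the trace agrees with the fundamental trace on $SU(5)\subset E_8$. With $K_{AB}$ the extrinsic curvature for the outward normal $\hat n$, the boundary conditions are
$$G\big|_{\partial}=-\pi\ell^3\,\mathrm{tr}\,F\wedge F\,, \tag{2.2}$$
$$K_{AB}=\pi\ell^3\,\mathrm{tr}\Big(F_{AC}F_B{}^C-\frac1{12}g_{AB}F_{CD}F^{CD}\Big). \tag{2.3}$$
The $\mathrm{tr}\,R\wedge R$ correction to (2.2) is a higher-derivative term, to which we return in Section 4.4.

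A background is supersymmetric if there is a Majorana spinor with
$$\nabla_M\varepsilon+\frac1{288}\big(\Gamma_M{}^{NPQR}-8\delta_M^N\Gamma^{PQR}\big)G_{NPQR}\,\varepsilon=0 \tag{2.4}$$
in the bulk and
$$\Gamma_{\hat n}\varepsilon=-\varepsilon\,,\qquad F_{AB}\Gamma^{AB}\varepsilon=0 \tag{2.5}$$
on the boundary.

### 2.2 Coset geometry

Let $X$ be $SU(3)/U(1)^2$ or $\mathbb{CP}^3=Sp(2)/SU(2)\times U(1)$, with the usual coset frame $e^1,\dots,e^6$. We define
$$\omega_i=e^{2i-1}\wedge e^{2i},\qquad \sigma_i=\omega_j\wedge\omega_l,\qquad \psi_++i\psi_-=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6)\,,$$
where $(i,j,l)$ always denotes a cyclic permutation of $(1,2,3)$. The frame is normalised so that
$$de^a=-\iota_a\psi_-+\dots\,, \tag{2.6}$$
where the dots contain the canonical connection, which takes values in the isotropy algebra and hence in $su(3)$. It follows that
$$d\omega_i=\psi_+\,,\qquad d\sigma_i=0\,,\qquad d\psi_-=-4(\sigma_1+\sigma_2+\sigma_3)\,. \tag{2.7}$$
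On $SU(3)/U(1)^2$ these forms span the invariant two-, three- and four-forms. On $\mathbb{CP}^3$ only $\omega_1+\omega_2$, $\omega_3$, $\sigma_1+\sigma_2$, $\sigma_3$ and $\psi_\pm$ are invariant, so all coefficients with labels 1 and 2 are understood to be equal.

The metric $\sum_a(e^a)^2$ is nearly Kähler. Its volume is $\nu\pi^3$, where $\nu=1/2$ for $SU(3)/U(1)^2$ and $\nu=2/3$ for $\mathbb{CP}^3$.

Both spaces are two-sphere bundles, over $B=\mathbb{CP}^2$ and $B=S^4$ respectively. The fibre lies along $e^5,e^6$ and has radius $1/2$, and $\sigma_3$ is the volume form of $B$. Filling in the fibres gives the ball bundle $Y\subset\Lambda^2_-B$ with $\partial Y=X$. The space $SU(3)/U(1)^2$ has three such fillings, related by permuting the labels.

### 2.3 Line bundle sums

An invariant Abelian $E_8$ gauge field has field strength
$$F=2\sum_ik_i\,\omega_i\,,\qquad k_1+k_2+k_3=0\,, \tag{2.8}$$
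where the second relation expresses $dF=0$. On $SU(3)/U(1)^2$ the $k_i$ are vectors in the $E_8$ lattice. On $\mathbb{CP}^3$ the vector $k_3$ lies in this lattice and $k_1=k_2=-k_3/2$.

For a sum $V=\bigoplus_{\alpha=1}^5L_\alpha$ with $c_1(V)=0$, each $k_i=(k_i^\alpha)$ has five entries which sum to zero, and $|k_i|^2=\sum_\alpha(k_i^\alpha)^2$. The net number of $SU(5)$ families is
$$\mathrm{ind}(V)=\frac16\sum_\alpha\int_Xc_1(L_\alpha)^3=\nu\sum_\alpha k_1^\alpha k_2^\alpha k_3^\alpha\,. \tag{2.9}$$

For any field strength (2.8), the condition (2.2) reads $G|_\partial=\sum_i\bar g_i\sigma_i$ with
$$\bar g_i=4\pi\ell^3\big(|k_j|^2+|k_l|^2-|k_i|^2\big). \tag{2.10}$$
This form extends to a closed form on $Y$ exactly when $\bar g_1=\bar g_2$. The equality in (1.1) is therefore the anomaly condition. The inequality will come from the dynamics.

## 3 Supersymmetric AdS solutions

### 3.1 Ansatz

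The general invariant metric is
$$ds^2=e^{2A}ds^2(\mathrm{AdS}_4)+dt^2+\sum_{i=1}^3a_i^2\big[(e^{2i-1})^2+(e^{2i})^2\big], \tag{3.1}$$
where AdS$_4$ has unit radius and all functions depend on $t\in[0,t_*]$. The zero section $B$ is at $t=0$ and the boundary is at $t=t_*$. We write
$$U=a_1a_2a_3\,,\qquad x_i=a_j^2a_l^2\,,\qquad n_i=\frac{a_j^2+a_l^2-a_i^2}{U}\,,\qquad n=\sum_in_i=\sum_i\frac U{x_i}\,.$$

A flux along AdS$_4$ would be a constant multiple of the volume form, and it vanishes by (2.2). A term along $dt\wedge\psi_+$ is excluded by the equation of motion for $G$, since $d\psi_-\neq0$. The general invariant flux is then
$$G=\sum_ig_i\,\sigma_i-3wU\,dt\wedge\psi_-\,,\qquad \dot g_i=12\,wU\,, \tag{3.2}$$
where the second equation is the Bianchi identity. The orthonormal components of the first term are $q_i=g_i/x_i$, and we set $Q=\sum_iq_i$.

For the spinor we take
$$\varepsilon=e^{A/2}\Big(\cos\frac\delta2-\sin\frac\delta2\,\Gamma_t\Big)\zeta\,, \tag{3.3}$$
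where $\delta=\delta(t)$. The spinor $\zeta$ is constant along $Y$ in the coset frame and satisfies
$$\Gamma^{12}\zeta=\Gamma^{34}\zeta=\Gamma^{56}\zeta\,,\qquad \Gamma_t\Gamma^{136}\zeta=\zeta\,,\qquad \nabla^{\rm AdS}_\mu\zeta=\pm\tfrac12\Gamma_\mu\zeta\,. \tag{3.4}$$
This gives four supercharges. Appendix A explains why (3.3) entails no loss of generality among invariant spinors. We abbreviate $s=\sin\delta$, $c=\cos\delta$ and $m=\pm e^{-A}$, with the sign as in (3.4).

### 3.2 Flow equations

As shown in Appendix A, the Killing spinor equation is equivalent to the flow equations
$$\dot A=-\frac{Qs}6\,,\qquad \dot\delta=4w-\frac{Qc}6\,,\qquad \frac{\dot a_i}{a_i}=n_ic+\Big(\frac Q3-\frac{q_i}2\Big)s\,, \tag{3.5}$$
together with the algebraic relations
$$m=2w+\frac{Qc}6\,,\qquad w=n_is-\Big(\frac Q3-\frac{q_i}2\Big)c\,. \tag{3.6}$$
We also show there that these equations and (3.2) imply all bulk equations of motion.

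Adding the last three relations in pairs and using $n_j+n_l=2a_i^2/U$, we can put (3.6) in the equivalent form
$$c\,q_i=\frac{4s\,a_i^2}{U}-2m\,,\qquad w=m-\frac{ns}3\,. \tag{3.7}$$

### 3.3 Boundary conditions

The chirality condition in (2.5) requires $c=0$ and $s=1$. Eqs. (3.5)–(3.7) then give
$$a_1=a_2=a_3\equiv a\,,\qquad m=\frac2a\,,\qquad \dot\delta=2m\qquad\text{at }t=t_*\,. \tag{3.8}$$
Supersymmetry thus forces the boundary to be nearly Kähler. It also selects $m>0$, and the AdS radius at the boundary is $a/2$.

The remaining conditions hold as soon as $g_i(t_*)=\bar g_i$. To see this, let $f_i=2k_i/a^2$ be the orthonormal components of $F$. The gaugino variation is proportional to $\sum_if_i$, which vanishes. Eq. (2.10) gives
$$Q=\pi\ell^3\sum_i|f_i|^2\,,\qquad \pi\ell^3|f_i|^2=\frac{Q-q_i}2\,.$$
The junction condition (2.3) therefore reads $\dot A=-Q/6$ and $\dot a_i/a_i=Q/3-q_i/2$, which is (3.5) at $c=0$, $s=1$. Finally, the two terms in the boundary Yang-Mills equation, $d*F$ and the coupling $F\wedge*G$, are both proportional to $F\wedge\psi_+=0$.

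It is worth noting that $c$ can vanish at most once along a solution. At any zero of $c$, Eq. (3.7) shows that $s$ has the sign of $m$, and $\dot\delta=2m$. For $m>0$, say, $\delta$ can therefore cross $\pi/2$ only upwards and can never reach $3\pi/2$. Hence no invariant supersymmetric AdS$_4$ solution exists on an interval with two boundaries, whatever the gauge flux. This explains the negative numerical result of Ref. [10] and is the reason for our choice of $Y$.

### 3.4 Reducing the flow equations

Where $c>0$ we can use (3.7) to eliminate $q_i$ and $w$. The flow equations become
$$\dot A=\frac sc\Big(m-\frac{2ns}3\Big),\qquad \dot\delta=5m-2ns\,,\qquad \dot x_i=\frac{4U}c-\frac{4sw}c\,x_i\,. \tag{3.9}$$
The first two imply that $\ln(c/m)$ has derivative $-4sw/c$. This suggests the variables
$$y_i=\frac{m\,x_i}c\,,\qquad Z=U\tan\delta\,,\qquad \tau=\tan^2\delta\,, \tag{3.10}$$
in terms of which
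$$\dot y_i=\frac{4mU}{c^2}\,,\qquad g_i=4Z-2y_i\,. \tag{3.11}$$
The differences $y_i-y_j$ are thus constant.

Since $U^4=x_1x_2x_3$, Eq. (3.9) gives $\dot U/U=(n-3sw)/c$, and so
$$\dot Z=\frac{U}{c^2}\big(5m-ns-3s^2w\big)=\frac{2mU}{c^2}+3wU\,. \tag{3.12}$$
Comparison with (3.11) shows that $\dot g_i=12wU$. The Bianchi identity is therefore a consequence of (3.9), and the system is not overdetermined.

Let $\xi=Z\sum_i1/y_i$, so that $ns=m\xi$. We use $y\equiv y_1$ as the coordinate, denote its derivative by a prime and write $g\equiv g_1$. Then (3.9) reduces to the two equations
$$g'=\frac{3-\xi}{1+\tau}\,,\qquad \frac{\tau'}\tau=\frac{5-2\xi}{2Z}\,,\qquad\text{where } Z=\frac{g+2y}4\,. \tag{3.13}$$
For $0<\delta<\pi/2$ and $m>0$ the change of variables (3.10) is invertible, with
$$U=\frac Z{\sqrt\tau}\,,\qquad x_i=\frac{U^{4/3}y_i}{(y_1y_2y_3)^{1/3}}\,,\qquad m=\frac{c\,y}{x_1}\,,\qquad dt=\frac{c^2\,dy}{4mU}\,. \tag{3.14}$$
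Every solution of (3.13) with positive $y_i$, $Z$ and $\tau$ therefore gives a supersymmetric solution of the bulk equations.

### 3.5 Regularity at the zero section

Suppose first that the solution is smooth at $t=0$. Then $a_1(0)=a_2(0)>0$ and $a_3=2t+O(t^3)$, while $q_i$ and $w$ are bounded. The equation for $a_3$ in (3.5) forces $c\to1$, and the equation for $\delta$ gives $\delta=O(t)$. Moreover $g_1$ and $g_2$ are $O(t^2)$. Their difference is constant, so they are equal. By (3.11),
$$y_1=y_2=y\,,\qquad y_3=y+b\,,\qquad g_3=g-2b\,,\qquad b=m\,a_1^4\big|_{t=0}>0\,. \tag{3.15}$$
Since $y$ is of order $t^2$, both $Z/y$ and $\tau/y$ are bounded as $y\to0$.

Multiplying all lengths by $b^{1/3}$ and $G$ by $b$ maps solutions to solutions, so we may set $b=1$ for now. In terms of $z=Z/y$ and $\eta=y/(1+y)$ we have $\xi=(2+\eta)z$, and (3.13) becomes
$$yz'=\frac12-z+\frac{3-\xi}{4(1+\tau)}\,,\qquad \frac{y\tau'}\tau=\frac5{2z}-2-\eta\,. \tag{3.16}$$
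Appendix B.1 shows that the solutions with $z$ and $\tau/y$ bounded form a one-parameter family, with
$$z(0)=\frac56\,,\qquad \lim_{y\to0}\frac\tau y=\lambda\in(0,\infty)\,, \tag{3.17}$$
and that $z$ and $\tau/y$ are analytic at $y=0$.

Conversely, each of these solutions is smooth. By (3.14), $t/\sqrt y$ is analytic and positive at $y=0$, so $y$ is an even analytic function of $t$. It follows that $A$, $a_1=a_2$, $a_3/t$ and $g/t^2$ are even and analytic. Eq. (3.5) gives $\dot a_3(0)=2$, so the fibre sphere shrinks smoothly. The flux can be written as
$$G=-2b\,\sigma_3-\frac14\,d(g\,\psi_-)\,. \tag{3.18}$$
The form $\sigma_3$ is pulled back from $B$. The form $t^2\psi_-$ is a constant multiple of $\epsilon_{IJK}v^IDv^J\wedge\Sigma^K$, where $v^I$ are Cartesian fibre coordinates and $\Sigma^K$ is a basis of $\Lambda^2_-B$. Hence $G$ is smooth. The Killing spinor is parallel for a smooth connection away from a submanifold of codimension three, so it extends smoothly by parallel transport.

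### 3.6 Solving the flow equations

The following global properties of the family (3.17) are proved in Appendix B.

1. Every solution exists for all $y>0$, and the limits
$$\gamma(\lambda)=\lim_{y\to\infty}g\,,\qquad \beta(\lambda)=\lim_{y\to\infty}\frac\tau{y^2}$$
are finite and positive.
2. The function $\gamma$ is a continuous, strictly decreasing bijection of $(0,\infty)$ onto itself.
3. If $\gamma\ge4/3$, then $\beta\le40/\gamma^2$.

By the first property and (3.14), as $y\to\infty$ we have $\delta\to\pi/2$ and
$$U\to\frac1{2\sqrt\beta}\equiv a^3\,,\qquad a_i\to a\,,\qquad m\to\frac2a\,. \tag{3.19}$$
Further, $dt/dy=O(y^{-2})$, so this limit is reached at a finite distance $t_*$.

Eqs. (3.2) and (3.5), with $w=m/2-Qc/12$, form a system which is regular whenever the $a_i$ are positive. All its variables converge at $t_*$, so the solution is smooth up to and including $t_*$. Every solution which is regular at the zero section therefore runs into a locus where the boundary can be placed. By Section 3.3 there is no other such locus.

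### 3.7 Matching to the bundle

Restoring the scale $b$, the boundary values of the flux are $g_1=g_2=b\gamma$ and $g_3=b(\gamma-2)$. They agree with (2.10) if and only if $|k_1|=|k_2|$ and
$$b=4\pi\ell^3\big(|k_3|^2-|k_1|^2\big)\,,\qquad \gamma=\frac{|k_3|^2}{|k_3|^2-|k_1|^2}\,. \tag{3.20}$$
Since $b>0$, condition (1.1) is necessary. If it holds, (3.20) fixes $b$ and $\gamma$, and the second property provides exactly one $\lambda$. This proves existence and uniqueness.

The triangle inequality $|k_3|\le2|k_1|$ gives $\gamma\ge4/3$, so the third property applies:
$$a^6=\frac{b^2}{4\beta}\ \ge\ \frac{(b\gamma)^2}{160}=\frac{\pi^2}{10}|k_3|^4\ell^6\,.$$
This is the bound (1.2).

As a check, we compute the flux through $B$, whose volume is $\nu\pi^2$. From (3.18),
$$\frac1{(2\pi\ell)^3}\int_BG=-\nu\big(|k_3|^2-|k_1|^2\big)\,. \tag{3.21}$$
This equals $-\frac12(|k_3|^2-|k_1|^2)$ for $\mathbb{CP}^2$ and $-\frac12|k_3|^2$ for $S^4$. Both are integers because the $E_8$ lattice is even.

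## 4 The four-dimensional vacua

### 4.1 Moduli

The geometric moduli of Ref. [3] are the radii of the coset and the dilaton. Their counterparts here are the radii of the boundary and the depth $t_*$ of the eleventh dimension. By uniqueness, all of them are fixed by the bundle, as are the size of $B$ and the AdS radius.

Axions arise from flat three-form potentials which preserve the boundary condition, that is, from $H^3(Y,X;\mathbb R)\cong\mathbb R$. A gauge transformation with constant Cartan parameter $\Lambda$ shifts the three-form by the differential of a two-form whose boundary value is proportional to $\mathrm{tr}(\Lambda F)$ [14]. Integrating over a fibre shows that the axion shifts by a multiple of $\Lambda\cdot k_3$. Since $k_3\ne0$, it is absorbed by a $U(1)$ gauge boson.

Moreover $H^1(Y,X;\mathbb R)=0$, so there is no four-dimensional two-form and no universal axion. The no-go argument of Ref. [7] rests on the shift symmetry of that axion and does not apply.

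As in Ref. [3], the charged bundle moduli are set to zero. We have not analysed deformations which break the coset symmetry.

### 4.2 Volume and gauge coupling

Let $N=|k_3|^2$. The warp factor drops out of the four-dimensional Yang-Mills action, and (2.1) gives
$$\alpha_{\rm GUT}^{-1}=\frac{\mathrm{Vol}(X)}{(2\pi\ell)^6}\ \ge\ \frac{\nu N^2}{640\,\pi}\,. \tag{4.1}$$
Increasing the flux thus enlarges the volume and weakens the gauge coupling at the same time.

Now consider any sequence of bundles for which $\gamma$ stays bounded. Then $\lambda$ stays in a compact interval. The solution depends continuously on $\lambda$ up to the boundary, because $\delta$ crosses $\pi/2$ transversally. The vacua are therefore rescalings, by $b^{1/3}\sim N^{1/3}\ell$, of a compact family of smooth geometries. The depth $t_*$, the size of $B$ and the AdS radius all grow as $N^{1/3}\ell$, and the curvature is uniformly of order $N^{-2/3}\ell^{-2}$.

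### 4.3 Three-family examples

Both sets of examples use a Pell equation $d^2-8f^2=\text{const}$. The map $(d,f)\mapsto(3d+8f,\,d+3f)$ generates infinitely many solutions from one, and it preserves the parity of $d$.

#### 4.3.1 $Sp(2)/SU(2)\times U(1)$

Here every non-trivial line bundle sum satisfies (1.1), with $\gamma=4/3$. All the vacua are rescalings of a single geometry. We choose
$$k_3=\Big(\frac{1+5d}2,\ \frac{1-5d}2,\ 5f-1,\ -5f-1,\ 1\Big),\qquad d^2-8f^2=1\,, \tag{4.2}$$
with $(d,f)=(3,1),(17,6),\dots$. The entries sum to zero, and
$$\mathrm{ind}(V)=\frac16\Big[\frac{150(d^2-8f^2)+2}8-1\Big]=3\,,\qquad N=150f^2+16\,.$$
The first member is $k_3=(8,-7,4,-6,1)$. For the second, the bounds (1.2) and (4.1) already give $a>17\ell$ and $\alpha_{\rm GUT}^{-1}>9000$.

#### 4.3.2 $SU(3)/U(1)^2$

We take five line bundles with degrees $(k_1^\alpha,k_2^\alpha,k_3^\alpha)$ equal to
$$(1\pm f)\,(1,1,-2)\,,\qquad -5\,(1,1,-2)\,,\qquad \Big(\frac{3\pm d}2,\frac{3\mp d}2,-3\Big), \tag{4.3}$$
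where $d^2-8f^2=-151$ and $(d,f)=(7,5),(61,22),\dots$. The degrees sum to zero, and
$$|k_1|^2=|k_2|^2=6f^2-44\,,\qquad N=8f^2+126\,,\qquad \mathrm{ind}(V)=\frac34\big(d^2-8f^2+155\big)=3\,.$$
Condition (1.1) holds, and $\gamma=(8f^2+126)/(2f^2+170)$ stays below 4.

In both sequences the bundles $L_\alpha$, $L_\alpha\otimes L_{\alpha'}$ and $L_\alpha\otimes L_{\alpha'}^*$, for $\alpha\ne\alpha'$, are all non-trivial. The non-Abelian part of the unbroken gauge group is therefore exactly $SU(5)$.

### 4.4 Size of corrections

The statements so far are exact within the two-derivative theory. The size of the corrections to that theory can be estimated by power counting. Along our sequences,
$$\ell^2|R|\sim N^{-2/3}\,,\qquad \ell\,|G|\sim\ell\,|K|\sim N^{-1/3}\,,\qquad \ell^2|F|\sim N^{-1/6}\,. \tag{4.4}$$
The boundary terms we have kept, $K$ and $\mathrm{tr}\,F^2$, are of the same order. Higher-derivative terms such as $\mathrm{tr}\,F^4$ are smaller by at least a factor $N^{-1/3}$.

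The $\mathrm{tr}\,R\wedge R$ term changes the flux (2.10) by a relative amount of order $1/N$. It adds no topological condition, since the Pontryagin class of $X$ is the restriction of that of $Y$. Membrane instantons have actions of order $N$.

The individual line bundles have indices up to order $N^{3/2}$, which cancel in (2.9). There are correspondingly many vector-like charged modes. Their loop-counting parameter $\alpha_{\rm GUT}N^{3/2}\sim N^{-1/2}$ also tends to zero.

## 5 Discussion and outlook

We have shown that line bundle sums on nearly Kähler cosets lead to smooth supersymmetric AdS$_4$ vacua of heterotic M-theory, and we have determined exactly which bundles give invariant vacua on $Y$. The stabilisation is classical and results from a balance between curvature and flux. It does not require a flux term to compete with an exponentially small condensate, which is what limits the volume in Ref. [3]. As a result, the volume and the inverse gauge coupling can be made arbitrarily large with the number of families fixed at three. This holds on both cosets, including $\mathbb{CP}^3$, where the ten-dimensional mechanism gave no weakly coupled vacuum.

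The construction has definite limitations. There is no hidden $E_8$, and by Section 3.3 a second boundary cannot be added within the invariant supersymmetric Ansatz. The AdS radius is comparable to the internal size, so there is no separation of scales. The vector-like spectrum grows with the flux, and we have not broken $SU(5)$. The examples are therefore controlled vacua with a chiral gauge sector, rather than realistic models.

Two extensions seem natural. The borderline case $|k_1|=|k_2|=|k_3|$ has $b=0$, and one expects $B$ to collapse there to a conical $G_2$ singularity. It would also be interesting to know whether five-branes, or fillings with less symmetry, can accommodate the bundles which violate (1.1).

## Appendix A: Killing spinor and field equations

### A.1 Reduction of the Killing spinor equation

Hats denote forms in the orthonormal frame of (3.1). Invariant spinors are singlets of the $SU(3)$ structure, which means $\Gamma^{12}\varepsilon=\Gamma^{34}\varepsilon=\Gamma^{56}\varepsilon$. On such spinors each $\hat\sigma_i$ acts by Clifford multiplication as $-1$, and each of the four terms of
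$$\hat\psi_-=\hat e^{136}+\hat e^{145}+\hat e^{235}-\hat e^{246}$$
acts as $\Gamma^{136}$. The matrix $\Xi=\Gamma_t\Gamma^{136}$ squares to one, anticommutes with $\Gamma_t$ and commutes with $\Gamma_\mu$. The flux acts as $-Q-12w\,\Xi$.

By (2.6), the spin connection along $X$ consists of the canonical connection, which annihilates these spinors, and a further term. For a direction $p$ in the $i$-th pair, this term has components $\omega_{ab,p}=-\frac12n_i(\hat\psi_-)_{abp}$. Including the extrinsic curvature, we obtain
$$\nabla_p\varepsilon=\frac12\Gamma_p\Big(\frac{\dot a_i}{a_i}\Gamma_t-n_i\Gamma_t\Xi\Big)\varepsilon\,,\qquad \nabla_\mu\varepsilon=\frac12\Gamma_\mu\big(m\,\Xi+\dot A\,\Gamma_t\big)\varepsilon\,.$$
The second equation uses (3.4) and holds for any combination of $\zeta$ and $\Gamma_t\zeta$.

The flux term in (2.4) equals $\Gamma_M(\frac1{12}G_\perp-\frac16G_\parallel)$. Here $G_\parallel$ is the Clifford action of those terms in $G$ which have a leg along $M$, and $G_\perp$ is that of the others. For $M=p$ we have $G_\perp=-q_i-6w\Xi$ and $G_\parallel=-(Q-q_i)-6w\Xi$. The three components of (2.4) are then
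$$\Big[(m-2w)\,\Xi+\dot A\,\Gamma_t-\frac Q6\Big]\varepsilon=0\,, \tag{A.1}$$
$$\Big[\frac{\dot a_i}{a_i}\Gamma_t-n_i\Gamma_t\Xi+w\,\Xi+\frac Q3-\frac{q_i}2\Big]\varepsilon=0\,, \tag{A.2}$$
$$\dot\varepsilon+\Gamma_t\Big(2w\,\Xi-\frac Q{12}\Big)\varepsilon=0\,. \tag{A.3}$$

For the spinor (3.3), define $\varepsilon^\perp=\Gamma_t\Xi\,\varepsilon$. Then
$$\Xi\varepsilon=c\,\varepsilon+s\,\varepsilon^\perp\,,\qquad \Gamma_t\varepsilon=-s\,\varepsilon+c\,\varepsilon^\perp\,,\qquad \dot\varepsilon=\tfrac12\dot A\,\varepsilon-\tfrac12\dot\delta\,\varepsilon^\perp\,.$$
Setting the coefficients of $\varepsilon$ and $\varepsilon^\perp$ in (A.1)–(A.3) to zero gives (3.5) and (3.6).

A general invariant Killing spinor is a combination of $\zeta$, $\Gamma_t\zeta$ and their products with $\Gamma_{0123}$. Multiplication by $\Gamma_{0123}$ reverses the sign in (3.4), and neither the equations above nor the chirality condition mix the two signs. We may therefore treat one sign at a time. The amplitude $e^{A/2}$ in (3.3) then follows from (A.1) and (A.3).

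### A.2 Equations of motion

Since $G\wedge G=0$, the flux equation is $d(e^{4A}*_7G)=0$, where
$$*_7G=\sum_iq_ia_i^2\,dt\wedge\omega_i+3wU\psi_+\,.$$
By (2.7) it reduces to
$$\frac d{dt}\big(3e^{4A}wU\big)=e^{4A}\sum_iq_ia_i^2\,. \tag{A.4}$$
Eq. (3.7) gives $3wU=3mU-s\sum_ia_i^2$, and (3.5) and (3.6) give
$$\frac d{dt}\big(e^{4A}mU\big)=e^{4A}mc\sum_ia_i^2\,,\qquad \frac d{dt}\big(e^{4A}s\,a_i^2\big)=e^{4A}a_i^2\,(3mc-q_i)\,.$$
Together these imply (A.4).

If the Bianchi identity and the flux equation hold, a Killing spinor satisfies $E_{MN}\Gamma^N\varepsilon=0$, where $E_{MN}=0$ is the Einstein equation [15]. For our warped product, $E_{\mu\nu}\propto g_{\mu\nu}$, the mixed components vanish and the internal metric is positive definite. Hence $E_{MN}=0$.

## Appendix B: Analysis of the reduced flow

Throughout we set $b=1$ and use $g=(4z-2)y$ and $\xi=(2+\eta)z$.

### B.1 Local solutions

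With $\rho=\tau/y$, the first equation in (3.16) can be written as
$$yz'=\frac54-\frac32z-yH\,,\qquad H=\frac{\rho\,(3-2z)+z/(1+y)}{4(1+y\rho)}\,. \tag{B.1}$$
If $z$ and $\rho$ are bounded near $y=0$, the homogeneous solution $y^{-3/2}$ must be absent. Then $z=\frac56+yh$ with $h$ bounded. In particular $Z>0$, so $\delta>0$ near the zero section. The system becomes
$$h(y)=-\int_0^1u^{3/2}H(uy)\,du\,,\qquad \rho(y)=\lambda\exp\Big[-\int_0^y\Big(\frac{3h}z+\frac1{1+u}\Big)du\Big] \tag{B.2}$$
for some $\lambda>0$.

After substituting the second equation into the first, the right-hand side depends on $h$ with a Lipschitz constant of order $y$. It is therefore a contraction on a ball of bounded functions on a short interval $[0,y_0]$, and also on a ball of holomorphic functions on the disc $|y|<y_0$. The number $y_0$ can be chosen uniformly for bounded $\lambda$. This gives existence, uniqueness, analyticity and continuous dependence on $\lambda$.

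### B.2 Global existence

We claim that
$$\frac12<z<\frac56\,,\qquad 1<\xi<\frac{15}7 \tag{B.3}$$
for all $y>0$. These inequalities hold for small $y$, since $h(0)<0$. As long as they hold, $g'>0$, which preserves $z>1/2$ and hence $\xi>1$. Likewise $H>0$, which preserves $z<5/6$ by (B.1). Finally, for $\xi<3$,
$$y\xi'\le\frac{(2+\eta)(5-\xi)}4-\xi+\frac{\xi\,\eta(1-\eta)}{2+\eta}\,.$$
At $\xi=15/7$ the right-hand side equals $-\frac{10}7(1-\eta)^2/(2+\eta)<0$, so this value is never reached.

It follows from (B.3) that
$$\frac{6/7}{1+\tau}<g'<\frac2{1+\tau}\,,\qquad \max\Big(\frac13,\,1-\eta\Big)<\frac{y\tau'}\tau<3-\eta\,. \tag{B.4}$$
The solution therefore exists for all $y$.

At large $y$, $\tau$ grows at least as $y^{1/3}$. Hence $g=O(y^{2/3})$ and $z=\frac12+O(y^{-1/3})$. Eq. (3.16) then gives $y\tau'/\tau=2+O(y^{-1/3})$, so $\tau/y^2$ has a finite positive limit. Consequently $g'=O(y^{-2})$, and the increasing function $g$ converges. This proves the first property.

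### B.3 Dependence on $\lambda$

Consider two solutions with $\lambda<\tilde\lambda$ and set $D=g-\tilde g$. Then
$$D'=-\frac{2+\eta}{4y(1+\tau)}\,D+(3-\tilde\xi)\Big(\frac1{1+\tau}-\frac1{1+\tilde\tau}\Big). \tag{B.5}$$
Initially $\tau<\tilde\tau$. While this holds, $D'>0$ wherever $D\le0$. Since $D(0)=0$, it follows that $D>0$. But $D>0$ means $z>\tilde z$, so $\tilde\tau/\tau$ increases by (3.16). Both inequalities therefore persist for all $y$. The coefficient of $D$ in (B.5) is integrable at infinity, so $D(\infty)>0$. Thus $\gamma$ is strictly decreasing.

For $\lambda\ge\lambda_0$, the same comparison bounds $\gamma-g(y)$ by $2\int_y^\infty du/(1+\tau_{\lambda_0})$, which tends to zero as $y\to\infty$. Since $g(y)$ is continuous in $\lambda$ at fixed $y$, so is $\gamma$.

As $\lambda\to0$, Eq. (B.2) and the upper bound on $y\tau'/\tau$ show that $\tau\to0$ uniformly on bounded intervals. The lower bound on $g'$ then gives $\gamma\to\infty$.

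For the opposite limit, note that $y\eta'/\eta=1-\eta$, so (B.4) implies $\tau\ge\lambda\eta$. Therefore
$$g(1)\le\frac4\lambda\ln\Big(1+\frac\lambda2\Big)\,,\qquad g(y)\le g(1)+\frac{4(y-1)}\lambda\quad\text{for }y\ge1\,.$$
For large $\lambda$ and $y\ge1$ this gives $g\le y/5$. Hence $z\le11/20$ and $y\tau'/\tau>3/2$, so that $\tau\ge\frac12\lambda y^{3/2}$. It follows that $\gamma\le g(1)+8/\lambda$, which tends to zero. This proves the second property.

### B.4 The volume bound

By the upper bound on $y\tau'/\tau$ in (B.4), the function $\tau/(y^2\eta)$ decreases. Its limit is $\beta$, so $\tau\ge\beta y^3/(1+y)$. For any $r>0$ we obtain
$$\gamma\le2r+\frac2\beta\int_r^\infty\frac{1+y}{y^3}\,dy=2r+\frac2\beta\Big(\frac1r+\frac1{2r^2}\Big).$$
Choosing $r=\gamma/4$ gives
$$\beta\le\frac{16}{\gamma^2}\Big(1+\frac2\gamma\Big).$$
For $\gamma\ge4/3$ this is at most $40/\gamma^2$, which is the third property.
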